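\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\depth{\operatorname{depth}}
\def\dstab{\operatorname{dstab}}
\def\Min{\operatorname{Min}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\NN{{\mathbb N}}
\def\mm{{\mathfrak m}}

\begin{document}

\title[Depth stability of edge ideals]{A short proof of the formula for the index\\ of depth stability of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, N.~V.~Trung and T.~N.~Trung expressed the index of depth stability of the edge ideal $I$ of a connected bipartite graph in terms of ear decompositions of dominating subgraphs. We give a short proof of their formula. One exact sequence shows that $\depth R/I^t = 1$ if and only if there is a set of fewer than $t$ edges such that every minimal vertex cover, except the two sides of the graph, contains one of them. The smallest size of such a set is then found by orienting ears. Apart from basic properties of depth, the proof uses only the equality of the ordinary and symbolic powers of $I$.
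\end{abstract}

\maketitle

Let $R = k[x_1,\dots,x_n]$ be a polynomial ring over a field $k$ and $I$ a homogeneous ideal of $R$. Brodmann \cite{Br} proved that $\depth R/I^t$ does not depend on $t$ when $t$ is large. The least positive integer from which on this function is constant is the {\it index of depth stability} $\dstab(I)$.

We consider the {\it edge ideal} $I$ of a simple graph $G$ on $V = \{1,\dots,n\}$, whose generators are the products $x_ix_j$ over the edges $\{i,j\}$. All graphs $G$ are assumed to have no isolated vertices. T.~N.~Trung \cite{TNT} reduced the computation of $\dstab(I)$ to connected graphs, and Lam and N.~V.~Trung \cite{LT} settled the connected nonbipartite case. The remaining case, that of a connected bipartite graph, is the main theorem of Lam, N.~V.~Trung and T.~N.~Trung \cite{LTT}. To state it we recall their invariants.

An {\it ear} of length $\ell \ge 1$ is a walk $v_0,\dots,v_\ell$ whose vertices are distinct, except that its endpoints $v_0,v_\ell$ may coincide. Thus it is a path, a cycle, or an edge traversed there and back, which has length 2. A {\it generalized ear decomposition} of a connected graph $H$ is a sequence of ears whose edge sets partition the edges of $H$, such that the first ear is closed and each later ear meets the union of the earlier ones exactly in its endpoints. Write $\varphi(H)$ for the least number of ears of even length in such a sequence, $v(H)$ for the number of vertices, and
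$$\mu(H) := (\varphi(H)+v(H)-1)/2.$$
A set $U \subseteq V$ is {\it dominating} if each vertex outside $U$ has a neighbor in $U$. The subgraph induced on $U$ is denoted by $G_U$. For a connected bipartite graph $G$, put $s(G) := 0$ if $G$ is complete bipartite, and otherwise
$$s(G) := \min\{\mu(G_U) \mid U \text{ is dominating and } G_U \text{ is connected}\}.$$

\noindent {\bf Theorem \ref{main}} (\cite[Theorem 4.1]{LTT}).
If $G$ is a connected bipartite graph, then
$$\dstab(I) = s(G)+1.$$

We know of two proofs. The one in \cite{LTT} starts from Takayama's formula for local cohomology \cite{Ta} and results of \cite{TNT}, which lead to a diophantine system for a weight on the vertices. The solutions are identified with matching-covered parallelizations of $G$, that is, with certain graphs obtained by deleting and duplicating vertices. This takes a theorem from \cite{LP}, and a second theorem from \cite{LP} gives an ear decomposition of the parallelization. A long case analysis \cite[Lemma 3.6]{LTT} then carries the ears back to $G$, one duplicated vertex at a time. Recently, Wang and Lu \cite{WL} deduced the theorem from a much more general formula for the whole depth function of any edge ideal. Their argument uses Takayama's formula, Alexander duality, the homology of secant complexes, parallelizations and Frank's theorem on joins \cite{Fr}.

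The purpose of this paper is to give a proof which needs none of these tools. Besides the description of depth by $\Ext$, the only result used is the theorem of Simis, Vasconcelos and Villarreal \cite{SVV} that $I^t$ equals the $t$-th symbolic power of $I$ when $G$ is bipartite.

The idea is to replace the weight on the vertices by a set of edges. The monomial which witnesses $\depth R/I^t = 1$ turns out to be a product of $t-1$ edges. Direct all edges of $G$ from one side to the other, and allow these $t-1$ edges to be traversed backwards as well. The condition on the monomial then says that some dominating subgraph becomes strongly connected. A strongly connected digraph is built from directed ears, and every second arc of a directed ear goes backwards. Counting these arcs gives $\mu$. Since the ears are found in $G$ itself, nothing has to be carried back.

Several ingredients have earlier sources. The degree count in the proof of Theorem \ref{depth} is adapted from the proof of \cite[Lemma 3.1]{TNT}. The digraph of Section 2 is the usual digraph of alternating paths in bipartite matching, and its paths from the first side to the second are even-connections in the sense of Banerjee \cite{Ba}. Hien and Vu \cite{HV} also factor witness monomials into edges, in their study of v-numbers. Proposition \ref{ears} belongs to the theory of directed joins \cite{FST, Fr}, and we claim no novelty for it; see Remark \ref{dijoin}.

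The paper has five sections. Section 1 characterizes the powers of depth one by sets of edges. Section 2 translates this into strong connectivity, and Section 3 relates strong connectivity to $\mu$. Section 4 concludes the proof. In Section 5 we deduce the formula for arbitrary graphs from Theorem \ref{main} and two results of \cite{LT, TNT}, as is done in \cite{LTT}.

In Sections 1--4, $G$ is a connected bipartite graph with bipartition $(A,B)$. For the basic properties of depth we refer to \cite{Ei}.

%%%%%%%%%%%%%%%%%%%%%%

\section{Depth stability and blocking sets}

In this section we show that $\dstab(I)$ is determined by a problem on the minimal vertex covers of $G$.

A {\it cover} is a set of vertices which meets every edge. Let $\Min(G)$ be the set of minimal covers; both $A$ and $B$ belong to it. For $C \subseteq V$ let $P_C := (x_i \mid i \in C)$, and let $\deg_C u$ be the degree of a monomial $u$ in the variables of $P_C$. Thus $u \in P_C^t$ if and only if $\deg_C u \ge t$.

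\begin{Theorem}[{\cite[Theorem 5.9]{SVV}}] \label{SVV}
If $G$ is bipartite, then $I^t = \bigcap_{C \in \Min(G)} P_C^t$ for all $t \ge 1$.
\end{Theorem}

We say that a cover {\it contains} an edge if it contains both of its vertices. A set $M$ of edges is {\it blocking} if every minimal cover other than $A$ and $B$ contains an edge of $M$. The set of all edges is blocking, since a cover which contains no edge is a side of a bipartition, and $G$ is connected. Let $\beta(G)$ be the least size of a blocking set.

We identify an edge $\{i,j\}$ with the monomial $x_ix_j$. Let $u$ be a product of $t-1$ edges, with repetitions allowed, and let $M$ be the set of these edges. Each factor contributes 1 or 2 to $\deg_C u$ if $C$ is a cover. Hence
\begin{equation} \label{product}
\deg_C u \ge t-1, \text{ with equality if and only if $C$ contains no edge of $M$.}
\end{equation}

\begin{Theorem} \label{depth}
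For all $t \ge 1$ we have $\depth R/I^t \ge 1$, with equality if and only if $t > \beta(G)$.
\end{Theorem}

\begin{proof}
By Theorem \ref{SVV} there is an exact sequence of $\NN^n$-graded modules
$$0 \longrightarrow R/I^t \longrightarrow S := \bigoplus_{C \in \Min(G)} R/P_C^t \longrightarrow Q \longrightarrow 0.$$
The variables $x_i$, $i \notin C$, form a regular sequence on $R/P_C^t$. Hence $S$ and its submodule $R/I^t$ have positive depth, and we get an exact sequence
\begin{equation} \label{ext}
0 \longrightarrow \Hom_R(k,Q) \longrightarrow \Ext^1_R(k,R/I^t) \longrightarrow \Ext^1_R(k,S).
\end{equation}
For a monomial $u$ put
$$\Lambda(u) := \{C \in \Min(G) \mid \deg_C u < t\}.$$
In the multidegree of $u$, the module $S$ is the space of functions $\Lambda(u) \to k$, and the image of $R/I^t$ consists of the constant functions. Multiplication by $x_i$ restricts a function to the subset $\Lambda(x_iu)$. Therefore, the socle $\Hom_R(k,Q)$ is nonzero if and only if there exist a monomial $u$ and a function $f: \Lambda(u) \to k$ such that
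\begin{equation} \label{socle}
f \text{ is not constant, but is constant on $\Lambda(x_iu)$ for each $i \in V$.}
\end{equation}

Suppose that $t > \beta(G)$. Let $u$ be a product of $t-1$ edges in which every edge of a smallest blocking set occurs. By \eqref{product}, $\Lambda(u) = \{A,B\}$ and $\deg_A u = \deg_B u = t-1$. So each $\Lambda(x_iu)$ has a single element, and any $f$ with $f(A) \neq f(B)$ satisfies \eqref{socle}. By \eqref{ext}, $\depth R/I^t = 1$.

Conversely, suppose that $\depth R/I^t = 1$. If a minimal cover omits only one vertex, this vertex is adjacent to all others. Then $G$ is a star, $\Min(G) = \{A,B\}$ and $\beta(G) = 0 < t$. Otherwise $\depth S \ge 2$, so the last term of \eqref{ext} vanishes and there exist $u$ and $f$ satisfying \eqref{socle}.

If $C,C' \in \Lambda(u)$ both omit a vertex $i$, they both lie in $\Lambda(x_iu)$. Hence
\begin{equation} \label{union}
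f(C) \neq f(C') \ \text{ implies } \ C \cup C' = V.
\end{equation}
For such a pair $C,C'$ we have
$$\deg_A u + \deg_B u = \deg u \le \deg_C u + \deg_{C'} u < 2t.$$
So we may assume that $A \in \Lambda(u)$. By \eqref{union}, a cover in $\Lambda(u)$ whose value differs from $f(A)$ contains $B$, and so equals $B$. As $f$ is not constant, $B \in \Lambda(u)$ and $f(B) \neq f(A)$. In the same way, a cover whose value differs from $f(B)$ equals $A$. Thus $\Lambda(u) = \{A,B\}$.

For $i \in A$ we have $B \in \Lambda(x_iu)$, so $A \notin \Lambda(x_iu)$ by \eqref{socle}. This forces $\deg_A u = t-1$, and likewise $\deg_B u = t-1$. Now $\deg_C u \ge t-1$ for all $C \in \Min(G)$, so $u \in I^{t-1}$ by Theorem \ref{SVV} (trivially if $t = 1$). Since $\deg u = 2(t-1)$, the monomial $u$ is a product of $t-1$ edges. These edges form a blocking set by \eqref{product}, because $\Lambda(u) = \{A,B\}$. Hence $\beta(G) < t$.
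\end{proof}

\begin{Example}
Let $G$ be the hexagon. The minimal covers other than $A$ and $B$ are the complements of the three pairs of opposite vertices. Each edge lies in exactly one of them. So $\beta(G) = 3$ and $\dstab(I) = 4$.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%

\section{Directed paths and dominating sets}

In this section we describe blocking sets by means of a digraph.

For a set $M$ of edges, let $D(M)$ be the following digraph on $V$. Every edge $\{i,j\}$ of $G$ with $i \in A$, $j \in B$ gives a {\it forward} arc $i \to j$. If the edge belongs to $M$, it also gives a {\it backward} arc $j \to i$. Along a directed walk, forward and backward arcs alternate. We write $D(M)_U$ for the subdigraph induced on $U \subseteq V$. A digraph is {\it strongly connected} if there is a directed path from any vertex to any other.

\begin{Lemma} \label{paths}
A set $M$ of edges is blocking if and only if $D(M)$ has a directed path from every vertex of $A$ to every vertex of $B$. In particular, $\beta(G) = 0$ if and only if $G$ is complete bipartite.
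\end{Lemma}

\begin{proof}
Call a subset of $V$ {\it closed} if no arc of $D(M)$ leaves it. Consider the bijection $C \mapsto Z := (A \setminus C) \cup (B \cap C)$ on the subsets of $V$. A forward arc leaves $Z$ exactly when neither of its ends is in $C$, and a backward arc leaves $Z$ exactly when both of its ends are in $C$. So $Z$ is closed if and only if $C$ is a cover containing no edge of $M$.

Since every cover includes a minimal one, $M$ is blocking if and only if every such $C$ includes $A$ or $B$. In terms of $Z$, this says that every closed set which meets $A$ includes $B$. The assertion follows, because the vertices reachable from a vertex $i$ form the smallest closed set containing $i$.
\end{proof}

If $G$ is not complete bipartite, then it is not a star, so every dominating set has at least two vertices.

\begin{Proposition} \label{dominating}
Assume that $G$ is not complete bipartite. A set $M$ of edges is blocking if and only if $D(M)_U$ is strongly connected for some dominating set $U$.
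\end{Proposition}

\begin{proof}
Suppose that such a set $U$ exists. As $G_U$ is connected and $|U| \ge 2$, every vertex of $G$ has a neighbor in $U$. Given $i \in A$ and $j \in B$, we go from $i$ into $U$ by a forward arc, travel inside $U$ to a neighbor of $j$, and reach $j$ by a forward arc. So $M$ is blocking by Lemma \ref{paths}.

Conversely, let $M$ be blocking, and let $U$ be the set of vertices of its edges. By Lemma \ref{paths}, $M \neq \emptyset$, so $U$ meets both $A$ and $B$. Every inner vertex of a directed path lies on a backward arc, hence in $U$. Lemma \ref{paths} therefore gives a path in $D(M)_U$ from every vertex of $A \cap U$ to every vertex of $B \cap U$. Each vertex of $U$ is joined in both directions to a vertex of $U$ on the other side, so $D(M)_U$ is strongly connected. Finally, every vertex of $A$ starts a directed path to $B \cap U$, and every vertex of $B$ ends a directed path from $A \cap U$. Its neighbor on this path lies in $U$. Thus $U$ is dominating.
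\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Ears and strong connectivity}

In this section we count the backward arcs which are needed to make a subgraph strongly connected.

Consider a generalized ear decomposition of a connected graph $H$, with ears of lengths $\ell_1,\dots,\ell_r$. Starting from the endpoint of the first ear, the $i$-th ear brings $\ell_i-1$ new vertices. So $v(H)-1 = \sum_i (\ell_i-1)$. Adding 1 for each even ear turns the right side into $\sum_i 2\lfloor \ell_i/2 \rfloor$. Hence
\begin{equation} \label{floor}
\mu(H) = \min \sum_{i=1}^r \lfloor \ell_i/2 \rfloor,
\end{equation}
where the minimum is taken over all generalized ear decompositions of $H$.

\begin{Proposition} \label{ears}
Let $U \subseteq V$ be such that $G_U$ is connected and $|U| \ge 2$. Then
$$\mu(G_U) = \min\{|M| \mid D(M)_U \text{ is strongly connected}\}.$$
\end{Proposition}

\begin{proof}
Take a decomposition of $G_U$ which attains the minimum in \eqref{floor}. Traverse each odd ear from its endpoint in $A$, and each even ear in either direction. An ear of length $\ell$ then has exactly $\lfloor \ell/2 \rfloor$ steps from $B$ to $A$. Let $M$ be the set of edges used by these steps, so that $|M| \le \mu(G_U)$. Every ear is now a directed walk in $D(M)_U$. The first one is closed, and each later one begins and ends on earlier ones. By induction on the number of ears, $D(M)_U$ is strongly connected.

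Conversely, let $M$ be any set of edges such that $D(M)_U$ is strongly connected. We build a decomposition of $G_U$, starting with a set $W$ which consists of one vertex of $U$. As long as $W \neq U$, choose in $D(M)_U$ an arc $v_0 \to v_1$ leaving $W$ and a shortest directed path $v_1 \to \cdots \to v_\ell$ from $v_1$ back to $W$. Take $v_0,\dots,v_\ell$ as the next ear and add its vertices to $W$.

This ear meets the old set $W$ exactly in its endpoints; in particular, the first ear is closed. Each of its edges has a new vertex and so lies on no earlier ear. At least $\lfloor \ell/2 \rfloor$ of its arcs are backward, and they come from distinct edges of $M$. When $W = U$, append the unused edges of $G_U$ as ears of length 1, which contribute nothing to \eqref{floor}. We obtain $\mu(G_U) \le |M|$.
\end{proof}

\begin{Remark} \label{dijoin}
The sets $M$ for which $D(M)$ is strongly connected are the {\it directed joins} of the orientation of $G$ from $A$ to $B$, and the second half of the proof is the standard construction of a directed ear decomposition. Directed joins are compared with undirected joins in \cite{FST}, and Frank \cite{Fr} expressed the largest size of a join in terms of even ears. These min-max theorems are not needed above, because both sides of Proposition \ref{ears} are minima. Smallest directed joins also determine the degree of the interior polynomial, by a theorem of K\'alm\'an and T\'othm\'er\'esz \cite{KT}.
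\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%

\section{The main result}

It remains to put the three sections together.

\begin{Theorem} \label{main}
If $G$ is a connected bipartite graph, then
$$\dstab(I) = s(G)+1.$$
More precisely, $\depth R/I^t \ge 2$ for $1 \le t \le s(G)$ and $\depth R/I^t = 1$ for $t > s(G)$.
\end{Theorem}

\begin{proof}
By Theorem \ref{depth}, it suffices to show that $\beta(G) = s(G)$. If $G$ is complete bipartite, both numbers are 0 by Lemma \ref{paths}. Otherwise, Proposition \ref{dominating} says that $\beta(G)$ is the least value of $|M|$ over the pairs $(U,M)$ such that $U$ is dominating and $D(M)_U$ is strongly connected. For any such pair, $G_U$ is connected and $|U| \ge 2$. For a fixed dominating set $U$ with $G_U$ connected, the least value of $|M|$ is $\mu(G_U)$ by Proposition \ref{ears}. Minimizing over $U$ gives $\beta(G) = s(G)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

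\section{The formula for arbitrary graphs}

In this section we record the extension of Theorem \ref{main} to all graphs. The deduction is that of \cite[Section 5]{LTT}, and it rests on two earlier results, which we quote.

For a connected nonbipartite graph $H$, define $\mu^*(H)$ like $\mu(H)$, but using only the generalized ear decompositions whose first ear is an odd cycle. If all components of a graph are nonbipartite, its $\mu^*$ is the sum of the values on the components. For a connected nonbipartite graph $G$, let $s(G)$ be the least value of $\mu^*(G_U)$ over the dominating sets $U$ such that all components of $G_U$ are nonbipartite. Let $\mm = (x_1,\dots,x_n)$.

\begin{Theorem}[{\cite[Theorem 3.6]{LT}}] \label{nonbipartite}
If $G$ is connected and nonbipartite, then $\mm$ is an associated prime of $I^t$ if and only if $t > s(G)$.
\end{Theorem}

The ears in \cite{LT} are only required to pass through all vertices. Appending the unused edges as ears of length 1 shows that this does not affect $\mu^*$.

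\begin{Theorem}[{\cite[Theorem 4.4]{TNT}}] \label{components}
If $I_1,\dots,I_c$ are the edge ideals of the connected components of $G$, then $\dstab(I)-1 = \sum_{j=1}^c (\dstab(I_j)-1)$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 5.3]{LTT}}] \label{arbitrary}
If $G$ is a graph without isolated vertices, with connected components $G_1,\dots,G_c$, then
$$\dstab(I) = s(G_1) + \cdots + s(G_c) + 1.$$
\end{Theorem}

\begin{proof}
We have $\dstab(I_j) - 1 = s(G_j)$ for every $j$. For bipartite $G_j$ this is Theorem \ref{main}. For nonbipartite $G_j$ it follows from Theorem \ref{nonbipartite}, since the depth is 0 exactly when the maximal homogeneous ideal is an associated prime. Now apply Theorem \ref{components}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\end{document}
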